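# A Short Classification of Low-order Lie–Poisson Extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Thiffeault's classification of the Lie algebra extensions that underlie multi-field Lie–Poisson brackets. There are 1, 2, 4 and 9 solvable normal forms in orders one to four, none with a free parameter, and the Leibniz extension is the only maximal one in every order. We view an extension as a commutative algebra and choose one element whose powers survive as long as possible. Either these powers span all products, or a dimension count leaves only a single quadratic relation in two variables. All orders up to four are treated together, by linear algebra alone.

## 1. Introduction

This paper concerns the classification of Lie–Poisson brackets built on $n$-tuples of elements of one Lie algebra. Such brackets describe the heavy top and several reduced models of magnetohydrodynamics. Their normal forms up to order four are the main result of Thiffeault's thesis [1, Chapter 4], and also appear in his paper with Morrison [2]. The proof there appends one cocycle at a time and then identifies duplicates, sometimes by transformations that had to be guessed.

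Yanovski [3] showed that these extensions are equivalent to commutative associative algebras. The solvable ones correspond to nilpotent algebras $N$, whose classification in low dimension goes back to Hazlett [4]; see also Mazzola [5]. De Graaf [6] obtains it by central extensions. The most economical treatment we know is Poonen's [7], which is organized by the sequence of dimensions $\dim N^i/N^{i+1}$. These later papers cover more fields or more algebras than we do.

A proof by dimension sequences must determine which sequences occur and prepare generators suited to them. We replace both steps by one test: do the powers of a single element $x$ span $N^2$? If they do, the normal form is read off from the kernel of multiplication by $x$. If they do not, then
$$2\le r\le \dim N^2\le n-2,$$
where $n=\dim N$ and $x^r$ is the last nonzero power of $x$. This is impossible for $n\le3$, and determines both $r$ and $\dim N^2$ for $n=4$.

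The simplification lies in this test; the steps that finish its two branches are known. Passing to the annihilator of $x$ and diagonalizing a form comes from the theory of stretched local rings of Sally [8] and of Elias and Valla [9, Theorem 3.1]. In [9] a suitable $x$ is produced with generic initial ideals, whereas here no such existence result is needed. Factoring a binary quadratic relation is the usual treatment of the sequence $(2,2)$, and the decomposition into blocks is standard. We prove all of these steps and use no result from the papers cited.

### 1.1 Overview

In Section 2 we translate extensions into algebras and state the theorem. Section 3 contains the proof: the reduction to solvable extensions, the Leibniz extension, the low-order normal forms, and maximality. Section 4 comments on higher orders. The Casimir and stability calculations of [1] are not treated here.

## 2. Lie Algebra Extensions

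### 2.1 The Bracket as a Product

Given a Lie algebra $\mathfrak g$, consider the bracket on $n$-tuples
$$[\alpha,\beta]_\lambda=\sum_{\mu,\nu}W_\lambda{}^{\mu\nu}\,[\alpha_\mu,\beta_\nu].$$
Write $W^{(\nu)}$ and $W_{(\lambda)}$ for the matrices obtained by fixing an upper index or the lower index. As in [1], an *extension of order $n$* is a tensor $W$ that is symmetric in its upper indices and whose matrices $W^{(\nu)}$ commute. These conditions make the bracket a Lie bracket. Two extensions are *equivalent* if a linear change of coordinates takes one tensor to the other. Again as in [1], complex changes are allowed, so we work over $\mathbb C$.

On a vector space $A$ with basis $e_1,\dots,e_n$, define
$$e_\mu e_\nu=\sum_\lambda W_\lambda{}^{\mu\nu}\,e_\lambda. \tag{1}$$
Then $W^{(\nu)}$ is the matrix of multiplication by $e_\nu$. The two conditions on $W$ read $ab=ba$ and $a(bc)=b(ac)$. They imply
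$$a(bc)=a(cb)=c(ab)=(ab)c,$$
and conversely they hold for any commutative associative product. A change of coordinates is a change of basis in (1). Thus extensions up to equivalence are commutative associative algebras up to isomorphism.

An extension $N$ is *solvable* if all its $W^{(\nu)}$ are nilpotent. Let $N^k$ be the span of all products of $k$ elements. Then $N^k=0$ for $k>n^2$, because a product of that many basis vectors contains some $e_\nu^{\,n+1}=0$. Appending a unit $e_0$ to $N$ gives the *semidirect* extension $\mathbb Ce_0\oplus N$, for which $W^{(0)}=I$. We allow $N=0$ here.

A basis adapted to the chain $N\supset N^2\supset\cdots$ makes a solvable extension *triangular*, meaning that $W_\lambda{}^{\mu\nu}=0$ unless $\lambda>\mu,\nu$. In triangular coordinates $W_{(\lambda)}$ is the cocycle appended at step $\lambda$. It is a *coboundary* if $W_{(\lambda)}=\sum_{\tau<\lambda}k_\tau W_{(\tau)}$, in which case the substitution $e_\tau\mapsto e_\tau+k_\tau e_\lambda$ makes it vanish. The *Leibniz extension* is the solvable extension with $W_\lambda{}^{\mu\nu}=\delta_\lambda^{\mu+\nu}$.

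### 2.2 The Classification Theorem

**Theorem.**

(a) *Every extension is a direct sum of one solvable extension, possibly zero, and some number of semidirect extensions. The summands, and the solvable parts of the semidirect ones, are unique up to equivalence and ordering.*

(b) *Up to equivalence there are exactly $1,2,4,9$ solvable extensions of orders $1,2,3,4$. They are given in Table 1, and all their coefficients are $0$ or $1$. Appending a unit gives the corresponding list of semidirect extensions.*

(c) *In any order $n$, a solvable extension in triangular coordinates is equivalent to the Leibniz extension if and only if none of $W_{(2)},\dots,W_{(n)}$ is a coboundary.*

Part (c) is the maximality statement of [1], where the cocycles are required to be nonzero after coboundaries have been removed. That removal matters: the order-three extension whose only nonzero product is $e_1^2=e_2+e_3$ has $W_{(2)}=W_{(3)}\ne0$, but is not Leibniz.

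## 3. Classification of Extensions

We prove (a) in Section 3.1. Section 3.2 recognizes the Leibniz extension by the dimension of $N^2$. This is used for (b) in Section 3.3 and for (c) in Section 3.4.

### 3.1 Direct Sum Structure

The generalized eigenspaces of multiplication by an element are ideals, since all multiplications commute. Splitting repeatedly, we write $A$ as a direct sum of ideals $B$ such that each $b\in B$ acts on $B$ with a single eigenvalue $\Lambda(b)$. The function $\Lambda$ is linear, being the trace divided by $\dim B$.

If $\Lambda=0$, the block $B$ is solvable. Otherwise some $b$ acts invertibly, and we choose $e_0\in B$ with $be_0=b$. Then $b(e_0c-c)=0$ for all $c\in B$, so $e_0$ is a unit for $B$. Hence $B=\mathbb Ce_0\oplus\ker\Lambda$. The elements of $\ker\Lambda$ are those that act nilpotently, so they form a solvable ideal and $B$ is semidirect. Collecting the solvable blocks into one gives the decomposition in (a).

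For uniqueness, note that each element of a block acts on it nilpotently or invertibly. A nonzero idempotent in a block is therefore its unit. So the units of the semidirect blocks are exactly the minimal nonzero idempotents of $A$. Each generates its block, and the nilpotent elements of that block form its solvable part. The remaining summand is the common annihilator of these units. This proves (a).

### 3.2 Leibniz Extension

From now on $N$ is solvable of order $n\ge1$. The nonzero powers $x,x^2,\dots,x^r$ of an element are linearly independent. Indeed, multiplying a relation with lowest term $cx^j$ by $x^{r-j}$ gives $cx^r=0$.

We claim that
$$\dim N^2\ge n-1\quad\Longleftrightarrow\quad N\text{ is equivalent to the Leibniz extension}. \tag{2}$$
If $\dim N^2\ge n-1$, write $N=\mathbb Cx+N^2$. Expanding products gives $N^k=\mathbb Cx^k+N^{k+1}$ for every $k$. Since $N^k$ is eventually zero, the powers of $x$ span $N$. Thus $x,\dots,x^n$ is a basis and $x^{n+1}=0$, which is the Leibniz extension with $e_\mu=x^\mu$. Conversely, in the Leibniz extension $N^2$ has basis $e_2,\dots,e_n$.

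### 3.3 Low-order Extensions

Choose $x\in N$ with $x^r\ne0$ and $r$ as large as possible. Put
$$D=\operatorname{span}(x^2,\dots,x^r)\subseteq N^2,\qquad \dim D=r-1.$$

**Case A: $D=N^2$.**

Let $K$ be the kernel of multiplication by $x$. This multiplication maps $L=\operatorname{span}(x,\dots,x^{r-1})$ bijectively onto $D$, and $D\supseteq xN$. Hence $N=L\oplus K$. Since $x^r\in K$, we may write $K=\mathbb Cx^r\oplus Y$, with $\dim Y=n-r$.

The product of two elements of $Y$ lies in $D\cap K\subseteq\mathbb Cx^r$. It is therefore $x^r$ times a symmetric bilinear form on $Y$. Let $s$ be the rank of this form. Diagonalizing it gives a basis $x,\dots,x^r,y_1,\dots,y_{n-r}$ of $N$ with
$$x^{r+1}=0,\qquad xy_i=0,\qquad y_iy_j=\begin{cases}x^r,& i=j\le s,\\ 0,&\text{otherwise.}\end{cases} \tag{3}$$
Call this algebra $P(r,s)$. If $r=1$, then $N^2=0$ and so $s=0$. Otherwise $2\le r\le n$ and $0\le s\le n-r$. There are $1+\binom n2$ such pairs, which is $1,2,4,7$ for $n=1,2,3,4$.

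**Case B: $D\ne N^2$.**

We have $r\ge2$, since otherwise all squares vanish and $2ab=(a+b)^2-a^2-b^2$ gives $N^2=0$. Also, $N$ is not Leibniz, since then $r=n$ and $D=N^2$. By (2),
$$2\le r\le\dim N^2\le n-2. \tag{4}$$
For $n\le4$ this forces $n=4$ and $r=\dim N^2=2$. All cubes therefore vanish, and $N^3=0$ because
$$6abc=(a+b+c)^3-(a+b)^3-(a+c)^3-(b+c)^3+a^3+b^3+c^3.$$

Let $V$ be a complement of $N^2$, so that $\dim V=2$. Multiplication maps the three-dimensional space $\operatorname{Sym}^2V$ onto $N^2$. Its kernel is spanned by one nonzero binary quadratic, which factors over $\mathbb C$. In a suitable basis $u,v$ of $V$, this quadratic is $uv$ or $v^2$, and the other two monomials form a basis of $N^2$. We obtain two algebras, both with $N^3=0$:
$$Q_1:\ \text{basis } u,u^2,v,v^2,\quad uv=0;\qquad\qquad Q_2:\ \text{basis } u,u^2,v,uv,\quad v^2=0. \tag{5}$$

**Existence and independence.**

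All these products are associative. In (3), a triple product involving some $y_i$ vanishes in either bracketing, and powers of $x$ associate. In (5), every triple product vanishes.

In $P(r,s)$ we have $\dim N^2=r-1$. The annihilator of $N$ has basis $x^r,y_{s+1},\dots,y_{n-r}$, and so has dimension $n-r-s+1$. These two dimensions determine $r$ and $s$.

The algebras $Q_1$ and $Q_2$ have $\dim N^2=2$ and $N^3=0$, whereas any $P(r,s)$ with $\dim N^2=2$ has $x^3\ne0$. Finally, $Q_2$ has an element of square zero outside $N^2$, namely $v$. The algebra $Q_1$ has none, since there $(au+bv+w)^2=a^2u^2+b^2v^2$ for scalars $a,b$ and $w\in N^2$.

The forms are thus pairwise inequivalent, and their numbers are $1,2,4$ and $7+2=9$.

Table 1 matches them with the normal forms of [1, Section 4.6]. We use $x_\pm=(x\pm\mathrm iy_1)/\sqrt2$. For $r=2$ and $s\ge1$ these satisfy $x_\pm^2=0$ and $x_+x_-=x^2$.

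| Label in [1] | Algebra | Basis $e_1,e_2,e_3,e_4$ | Nonzero products |
|---|---|---|---|
| 1a | $P(1,0)$ | $x,\ y_1,\ y_2,\ y_3$ | none |
| 1b | $P(2,2)$ | $x_+,\ y_2,\ x_-,\ x^2$ | $e_1e_3=e_2^2=e_4$ |
| 2 | $P(2,1)$ | $x_+,\ x_-,\ x^2,\ y_2$ | $e_1e_2=e_3$ |
| 3a | $P(2,0)$ | $x,\ x^2,\ y_1,\ y_2$ | $e_1^2=e_2$ |
| 3b | $Q_1$ | $u,\ u^2,\ v,\ v^2$ | $e_1^2=e_2,\quad e_3^2=e_4$ |
| 3c | $Q_2$ | $u,\ u^2,\ v,\ uv$ | $e_1^2=e_2,\quad e_1e_3=e_4$ |
| 3d | $P(3,1)$ | $x,\ x^2,\ y_1,\ x^3$ | $e_1^2=e_2,\quad e_1e_2=e_3^2=e_4$ |
| 4a | $P(3,0)$ | $x,\ x^2,\ x^3,\ y_1$ | $e_1^2=e_2,\quad e_1e_2=e_3$ |
| 4b | $P(4,0)$ | $x,\ x^2,\ x^3,\ x^4$ | $e_1^2=e_2,\quad e_1e_2=e_3,\quad e_1e_3=e_2^2=e_4$ |

*Table 1. The solvable extensions of order four; the tensor $W$ is read from (1). For order three, delete $e_4$ from rows 1a, 2, 3a and 4a. For order two, delete $e_3,e_4$ from rows 1a and 3a. Order one has only the zero product.*

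Together with (a), this proves (b).

The proof also supplies the changes of coordinates. For example, the enumeration in [1] meets the extension with $e_1e_2=e_3$ and $e_1^2=e_2^2=e_4$, and has to recognize it as 3b. Its quadratic relation is $(e_1+e_2)(e_1-e_2)=0$, so Case B gives $u=e_1+e_2$ and $v=e_1-e_2$ directly.

### 3.4 Maximality of the Leibniz Extension

Regard $W$ as an $n\times n^2$ matrix. Its rows are the $W_{(\lambda)}$, and its columns are the coordinates of the products $e_\mu e_\nu$. Since row rank equals column rank,
$$\dim\operatorname{span}\bigl(W_{(1)},\dots,W_{(n)}\bigr)=\dim N^2.$$
In triangular coordinates $W_{(1)}=0$. Hence none of $W_{(2)},\dots,W_{(n)}$ is a coboundary exactly when this rank is $n-1$. By (2), that happens exactly when $N$ is equivalent to the Leibniz extension. This proves (c) and completes the proof of the theorem. ∎

In particular, a cocycle appended to a Leibniz extension is either a coboundary or yields the Leibniz extension of the next order.

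## 4. Conclusions

We have obtained the low-order classification from the powers of one element. In each case the last step reduces a single complex quadratic form to normal form. Such a form is determined by its rank, which explains why no free parameters appear.

The hypothesis $n\le4$ was used only to solve the inequalities (4). Case A holds in every order, and by (4) it includes every solvable extension having an element with $x^{n-1}\ne0$. Beyond order four, Case B admits more possibilities. It is known that the number of solvable normal forms is still finite in order five and becomes infinite in order six [7].

## References

[1] J.-L. Thiffeault, *Classification, Casimir Invariants, and Stability of Lie–Poisson Systems*, Ph.D. thesis, University of Texas at Austin, 1998; arXiv:math-ph/0009017.

[2] J.-L. Thiffeault and P. J. Morrison, Classification and Casimir invariants of Lie–Poisson brackets, *Physica D* 136 (2000), 205–244.

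[3] A. B. Yanovski, Universal Lie algebra extensions via commutative structures, arXiv:math/0108142.

[4] O. C. Hazlett, On the classification and invariantive characterization of nilpotent algebras, *Amer. J. Math.* 38 (1916), 109–138.

[5] G. Mazzola, Generic finite schemes and Hochschild cocycles, *Comment. Math. Helv.* 55 (1980), 267–293.

[6] W. A. de Graaf, Classification of nilpotent associative algebras of small dimension, arXiv:1009.5339.

[7] B. Poonen, Isomorphism types of commutative algebras of finite rank over an algebraically closed field, in *Computational Arithmetic Geometry*, Contemp. Math. 463, Amer. Math. Soc., 2008, 111–120.

[8] J. D. Sally, Stretched Gorenstein rings, *J. London Math. Soc.* (2) 20 (1979), 19–26.

[9] J. Elias and G. Valla, Structure theorems for certain Gorenstein ideals, arXiv:0709.3182.
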